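\documentclass[aps,prl,preprint,showpacs]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bB}{\mathbf{B}}

\begin{document}

\title{Exact long-time dynamics of hydrogen bonds in a molecular model of water}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study hydrogen-bond dynamics analytically in a dense fluid of rigid
molecules with inertia, smooth short-ranged forces, and a Langevin thermostat.
We prove that the probability that a bond stays unbroken (``fast dynamics'')
decays faster than every power of time. In any single phase, at any
temperature and density $\rho$, we prove that the bond correlation function
(``slow dynamics'') decays as $(n_{HB}/\rho)(8\pi Dt)^{-3/2}$, where $n_{HB}$
is the number of bonds per molecule and $D$ is the self-diffusion constant.
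More generally, the correlation of any bonded group of $m$ molecules decays as
$t^{-3(m-1)/2}$, with an amplitude that we obtain exactly. The correlation
time is bounded by an Arrhenius law, so in equilibrium its power-law growth
must break down.
\end{abstract}

\pacs{61.20.Lc, 05.20.Jj, 64.70.Pf}
\maketitle

The hydrogen bonds of liquid water break within picoseconds, but a given pair
of molecules keeps reforming its bond for much longer. Starr, Nielsen, and
Stanley~\cite{sns} separated these two processes in simulations. They found
Arrhenius behavior for the mean bond lifetime $\tau_{HB}$, and for the
correlation time $\tau_R$ a mode-coupling power law that fails at their lowest
temperature. They also observed that the late decay of the bond correlation
hardly depends on how a bond is defined. The limiting form of this decay, and
that of the lifetime distribution $P(t)$, remained undetermined. Theories of
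bond dynamics have generally assumed a kinetic scheme, either for one
pair~\cite{lc96,agmon} or for network defects~\cite{bagchi}. Here we start
from the equations of motion of all the molecules. We prove that $P(t)$ has no
power-law tail and that $\tau_R$ cannot diverge at a nonzero temperature, and
we obtain the exact long-time correlation of every bonded group of molecules.

We consider $N$ rigid molecules in canonical equilibrium in a periodic cube of
integer side $L$, with $N/L^3\to\rho>0$. Molecule $j$ has coordinates $q_j$,
consisting of its center $x_j$ and its orientation. Its momentum
$p_j\in\mathbb{R}^6$ consists of the velocity $v_j$ and the body-frame angular
momentum, scaled so that $p_j$ is a standard Gaussian vector. Let $\nabla_j$
denote the six generators of translation and rotation, scaled accordingly, and
let $\partial_j=\partial/\partial p_j$. Observables evolve by
$U_t=e^{t\cL}$, where $\cL=\mathcal{A}+\mathcal{S}$ and
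\begin{equation}
\mathcal{A}=\sum_j\big[p_j\cdot\nabla_j+(\Gamma(p_j)-\beta\nabla_jV)\cdot\partial_j\big],
\qquad
\mathcal{S}=\mu\sum_j(\partial_j^2-p_j\cdot\partial_j).
\end{equation}
Here $\beta=1/k_BT$, $\Gamma$ is the quadratic term of Euler's equations, and
the friction $\mu>0$ may be arbitrarily weak. The operator $\mathcal{A}$ is
antisymmetric and $\mathcal{S}$ is symmetric. Reversal of all momenta, $\Pi$,
gives the adjoint, $U_t^*=\Pi U_t\Pi$, so the motion of the coordinates is
reversible in time.

The energy $V$ is a sum of smooth pair energies $\phi\ge-\phi_0$, with
$\phi_0>0$, which have finite range and are invariant under rigid motions. We
divide the box into unit cells, and let $\nu$ be the number of other cells
within range of a given cell. We require a strong core: in a suitable unit of
length, $\phi\ge5\nu\phi_0$ for centers within a distance $\sqrt3$. The SPC/E
potential has this form once it is cut off and its core is
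capped~\cite{spce}. A bond is defined by any translation-invariant function
$h(q_1,q_2)\in\{0,1\}$ of finite range. This covers both (i) the
{\it energetic} and (ii) the {\it geometric} definition of ref.~\cite{sns}.
More generally, a {\it motif} is a translation-invariant function
$0\le g(q_1,\dots,q_m)\le1$ that vanishes unless the $m\ge2$ tagged molecules
lie within a fixed distance of one another. Chains and rings of bonds are
examples. We exclude functions that vanish almost everywhere, let $R$ exceed
all the ranges, and set $d=3(m-1)$.

Let $S(t)$ be the probability that a bond present at time $0$ stays unbroken
until $t$, and let $c(t)=\av{h(0)h(t)}/\av{h}$. We show that for $t\ge1$,
every $\alpha>0$, and every $T$ and $\rho$,
\begin{subequations}
\begin{align}
S(t)&\le C\,(t^{-\alpha}+L^{-2\alpha}),\label{fast}\\
c(t)&\le C\,(t^{-3/2}+L^{-3}).\label{upper}
\end{align}
\end{subequations}
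Throughout, $C$ denotes constants that may depend on $\alpha$ and the model,
but not on $L$, $t$, or the length $r$ introduced below.

Our main result also requires that the fluid be in a {\it single phase}. Call
$f_j$ {\it local} if it is a bounded, $L$-independent function of the
molecules within a fixed distance of molecule $j$, unchanged by translations
and by relabeling the others. We assume that $\av{f_1}$ converges for each
local $f$, and that for a cube $B$ of side $r$
\begin{equation}
r^{-3}\sum_{x_j\in B}f_j\to\rho\av{f_1}
\label{phase}
\end{equation}
in probability as $L\to\infty$ and then $r\to\infty$. This condition is purely
static. It says that the limiting Gibbs state is ergodic under translations,
and it excludes phase coexistence. We prove that the self-diffusion constant
$D=\lim\av{|x_1(t)-x_1(0)|^2}/6t$ then exists and is positive, and that any
two motifs of $m$ molecules obey
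\begin{subequations}
\begin{equation}
L^d\av{g(0)g'(t)}\simeq\frac{\bar g\,\bar g'}{m^{3/2}\,(4\pi Dt)^{3(m-1)/2}},
\qquad \bar g\equiv\lim_{L\to\infty}L^d\av{g}.
\label{main}
\end{equation}
The sign $\simeq$ means that the upper and lower limits of the ratio as
$L\to\infty$ both tend to 1 as $t\to\infty$. All limits below are taken in
this order. For a single bond $\bar h=n_{HB}/\rho$, where $n_{HB}$ is the mean
number of partners of a molecule, so
\begin{equation}
c(t)\simeq\frac{n_{HB}}{\rho}\,(8\pi Dt)^{-3/2}.
\label{tail}
\end{equation}
\end{subequations}

The closest earlier work concerns $m=2$. Luzar and Chandler~\cite{lc96}
attributed the non-exponential decay of $c(t)$ to diffusion. Markovitch and
Agmon~\cite{agmon} observed a $t^{-3/2}$ tail in simulations and described it
by a two-body reaction-diffusion equation. That equation is assumed, and it
omits caging and the slow collective motion of the surroundings.
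Equation~(\ref{main}) includes these effects and shows that they enter only
through $D$. Among rigorous results, Giunti, Gu, and Mourrat~\cite{ggm} proved
a diffusive upper bound for one tagged particle in a lattice gas, and exact
decay amplitudes are known for unlabeled observables of lattice
gases~\cite{jlqy}. We borrow from these works the idea of averaging over boxes
of diffusive size. Their proofs use spectral gaps of the whole system in a
box, which are not available for a cold liquid. We instead average over the
{\it labels} of the molecules, which requires moving only $2m$ of them at a
time.

We need three estimates. The first is {\it static}, and is a version of
Ruelle's bound~\cite{ruelle}. If $N_z$ is the occupancy of cell $z$ and
$\theta=\beta\nu\phi_0$, then for any set $\Lambda$ of cells, and any number
$n\le2N$ of molecules in the box,
\begin{equation}
\Big\langle\exp\Big(\theta\sum_{z\in\Lambda}N_z^2\Big)\Big\rangle\le C^{|\Lambda|}.
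\label{ruelle}
\end{equation}
To see this, let $\Omega_n=\int e^{-\beta V}dq/n!$, with orientations
normalized to unit volume. Jensen's inequality gives
$\Omega_{n+1}/\Omega_n\ge1/C$. Since $2N_zN_{z'}\le N_z^2+N_{z'}^2$, the terms
of $\beta V$ that involve molecules in $\Lambda$ add up to at least
\[
\sum_{z\in\Lambda}\Big(2\theta N_z^2-\frac{5\theta}{2}N_z\Big)
-\frac{\theta}{2\nu}\sum_e\sum_{z\in\Lambda}(N^{\rm out}_{z+e})^2 ,
\]
where $e$ runs over the $\nu$ neighbor offsets and $N^{\rm out}$ counts the
molecules outside $\Lambda$. Let $\Phi$ be the maximum over $n$ of the left
side of Eq.~(\ref{ruelle}). Integrate the outside molecules over the whole
box. By H\"older's inequality in $e$ and translation invariance, the last sum
contributes a factor of at most $\Phi^{1/2}$. Hence
$\Phi\le[\sum_nC^ne^{-\theta n^2+5\theta n/2}/n!]^{|\Lambda|}\Phi^{1/2}$,
which is Eq.~(\ref{ruelle}).

We measure crowding by $M(x)=\sum_l\psi(x-x_l)$, where $\psi$ is the periodic
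sum of $\exp(1-\sqrt{1+|x|^2})$. Then $|\nabla\psi|\le\psi$ and
$M_j\equiv M(x_j)\ge1$, and at most $e^RM(x)$ molecules lie within $R$ of $x$.
Up to a constant factor, $M(x)$ is bounded by a weighted mean of the $N_z$, so
it has bounded exponential moments. Therefore $\Omega_{n+1}/\Omega_n\le C$ for
$N-2\le n<2N$. All moments of $M_j$ and of $N_B/r^3$ are also bounded, where
$N_B$ is the occupancy of $B$. Thus Eq.~(\ref{phase}) holds in the mean, and
it extends to $f_j$ bounded by a power of $M_j$. If $X_j\ge0$ is any property
of the trajectory seen from molecule $j$, summing over the other tagged labels
gives, for $a\le m$,
\begin{equation}
L^d\av{g\,X_a}\le C\av{M_1^{m-1}X_1}\le C\av{X_1^2}^{1/2}.
\label{cs}
\end{equation}

Set $\Theta(x)=e^{bM(x)}$ with $b=2+\beta e^R\max|\phi|$. We call a cube $B$
of side $r\ge1$ {\it good} if (i) the mean of $\Theta^{12}$ over $B$ is at
most $C_0$, and (ii) $N_B>\delta r^3$. For suitable $C_0$ and $\delta$, and
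every $\alpha$,
\begin{equation}
{\rm Prob}(B\mbox{ is bad})\le Cr^{-\alpha}.
\label{bad}
\end{equation}
For (i), convexity bounds $\Theta^{12}$ in cell $z$ by a fixed weighted mean
of translates of $W_z=e^{b'N_z}$, with $b'$ proportional to $b$. Let $\bar W$
be the mean of $W_z$ over the $s^2$ cells that meet $B$, and $\bar W'$ the
mean of $\min(W_z,s)$. Equation~(\ref{ruelle}) gives
$\av{e^{s\bar W'}}\le\av{\prod_z(1+2W_z/s)}\le e^{C_1s}$ and
$\av{\bar W-\bar W'}\le Cs^{-\alpha}$. Hence
$\av{(\bar W-C_1-1)_+}\le Cr^{-\alpha}$. This bound passes to weighted means
of translates, and Markov's inequality controls (i). For (ii), let
$n=\lfloor\delta r^3\rfloor$, with $r$ large and $\delta$ small. If
$N_B\le n$, then $B$ contains at least $\delta_0r^3$ disjoint empty blocks of
side $2R+1$, where $\delta_0$ depends only on $R$. Inserting molecules in the
central unit cubes of $n$ of these blocks costs no energy. The inserted
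molecules can be chosen among those now in $B$ in at most $4^n$ ways, so
\[
(\delta_0/\delta)^n\,{\rm Prob}(N_B\le n)\le4^n\,\Omega_{N+n}/\Omega_N\le C^n .
\]
For small $\delta$ the probability is at most $e^{-n}$, which proves
Eq.~(\ref{bad}).

The second estimate is {\it dynamic}. We use the scalar product
$(f,f')=L^d\av{ff'}$, in which motifs have bounded norm. Define
$\xi_j=\partial_ju/M_j$, $\zeta_j=\nabla_ju/M_j$, and
$\cE(u)=\|\xi\|^2+\|\zeta\|^2$, with sums over $j$ understood. We claim that
\begin{equation}
\cE(U_1f)\le C\,\big(\|f\|^2-\|U_1f\|^2\big).
\label{hypo}
\end{equation}
We follow H\'erau and Villani~\cite{herau}, adding the weights $M_j$ to make
the bound independent of $N$. For $u=U_tf$~\cite{regular}, commuting the
derivatives with $\cL$ gives
\[
(\partial_t-\cL)\xi_j=\zeta_j+(\mathsf{T}_j-\mu)\xi_j,\qquad
(\partial_t-\cL)\zeta_j=\mathsf{T}'_j\zeta_j+\eta_j,
\]
where $\eta_j=-\beta M_j^{-1}\sum_l(\nabla_j\nabla_lV)\,\partial_lu$. The
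matrices $\mathsf{T}_j$ and $\mathsf{T}'_j$ arise from $\Gamma$, from the
commutators of rotations, and from $\mathcal{A}\ln M_j$. Because
$|\nabla\psi|\le\psi$, their entries have the form $w(q)\cdot p$ with
Euclidean length $|w|\le C$. Gaussian integration by parts gives
$\|(w\cdot p)f\|\le C(\|f\|+\|\partial f\|)$. Moreover,
$|\eta_j|^2\le C|\partial_ju|^2+CM_j^{-1}\sum_l|\partial_lu|^2$, with $l$
within $R$ of $j$. Neighbors have comparable $M$, so
$\|\eta\|\le C\|\partial u\|$.

Consider $H=\|\xi\|^2/\epsilon-(\xi,\zeta)+\epsilon\|\zeta\|^2$, which is at
least half the sum of its two diagonal terms. At fixed $\epsilon\le1$,
\begin{align*}
\frac{dH}{dt}\le{}&-\|\zeta\|^2-\frac{\mu}{\epsilon}\|\partial\xi\|^2
-\mu\epsilon\|\partial\zeta\|^2+\frac{2}{\epsilon}\|\xi\|\|\zeta\|
+C\Big(\frac{\|\xi\|}{\epsilon}+\|\zeta\|\Big)\big(\|\xi\|+\|\partial\xi\|\big)\\
&+C\big(\epsilon\|\zeta\|+\|\xi\|\big)\big(\|\zeta\|+\|\partial\zeta\|+\|\eta\|\big).
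\end{align*}
The terms containing $\partial\xi$ or $\partial\zeta$ add up to at most
$C(\epsilon\|\zeta\|^2+\|\xi\|^2/\epsilon)$. For $\epsilon$ below a small
constant $\epsilon_1$, it follows that
$dH/dt\le-\frac12\|\zeta\|^2+C\|\partial u\|^2/\epsilon^2$. Now put
$\epsilon=\epsilon_1t$ for $t\le1$. The explicit time dependence of $t^2H$
contributes at most
$\|\xi\|^2/\epsilon_1+2t\|\xi\|\|\zeta\|+3\epsilon_1t^2\|\zeta\|^2$ to its
derivative, so $d(t^2H)/dt\le C\|\partial u\|^2$. Since
$d\|u\|^2/dt=-2\mu\|\partial u\|^2$, integration from 0 to 1 gives
Eq.~(\ref{hypo}).

The third estimate concerns a set $J$ of at most $2m$ molecules. We freeze all
the others, and condition each member of $J$ to lie in a given cube of side
$r$. If the frozen molecules satisfy (i) in these cubes, with any fixed $C_0$,
then in this conditional ensemble
\begin{equation}
{\rm Var}\,u\le Cr^2\sum_{j\in J}\av{|\xi_j|^2+|\zeta_j|^2}.
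\label{poincare}
\end{equation}
The interactions within $J$ change the weight by a bounded factor, and the
variance in a product ensemble is at most the sum of the mean one-body
variances. It is thus enough to treat one molecule. Compute $\Theta$ from the
frozen molecules. The Boltzmann weight $w$ then lies between $1/\Theta$ and
$\Theta$, and $M_j^2\le C\Theta$. Let $[\,\cdot\,]_s$ be the $L^s$ norm for
the uniform distribution on the six-dimensional space $B\times SO(3)$, and let
$\bar u(p)$ be the uniform mean of $u$. As in ref.~\cite{trudinger}, the
H\"older and Sobolev inequalities give
\[
[w(u-\bar u)^2]_1\le[\Theta]_6[u-\bar u]_{12/5}^2
\le Cr^2[\Theta]_6[\nabla u]_{12/7}^2
\le Cr^2[\Theta]_6[\Theta^2]_6\,[w|\nabla u|^2/\Theta]_1 .
\]
The Gaussian variance of $\bar u$ is at most the average over $p$ of
$|\partial\bar u|^2\le[\Theta^2]_1[w|\partial u|^2/\Theta]_1$. Condition (i)
bounds $[w]_1$ and all the norms of $\Theta$, and Eq.~(\ref{poincare})
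follows.

We now treat the ``fast'' dynamics. Let $m=2$, $f_0=h$, and
$f_{n+1}=h\,U_1f_n$. Then $f_n$ is the probability of being bonded at the
times $0,1,\dots,n$, so $S(n)\le\|f_n\|/\|h\|$. Jensen's inequality for the
insertion of a bonded pair gives $\|h\|\ge1/C$. Freeze every molecule except
2, and confine 2 to the cube of side $r$ centered on $x_1$, with
$2R\le r\le L/2$. If $x_1$ lies in a given cube of side $r$, this centered
cube lies in the concentric cube of side $2r$. By Eq.~(\ref{bad}), it
therefore satisfies (i), with $8C_0$, except with probability $Cr^{-\alpha}$.
When it does, the conditional bond probability is at most
$[\Theta]_1[\Theta]_2[h]_2\le Cr^{-3/2}$, which is below $1/2$ for large $r$.
In the conditional ensemble we then have
$\av{u^2}\le5\,{\rm Var}\,u+4\av{(1-h)u^2}$. We take $u=U_1f_n$, note that
$\|(1-h)u\|^2=\|u\|^2-\|f_{n+1}\|^2$, and use Eqs.~(\ref{cs}), (\ref{hypo}),
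and (\ref{poincare}). The decreasing sequence $I_n=\|f_n\|^2$ obeys
\begin{subequations}
\begin{equation}
I_{n+1}\le Cr^2(I_n-I_{n+1})+Cr^{-\alpha},\qquad 1\le r\le L/2,
\label{nash}
\end{equation}
where small $r$ is covered by enlarging $C$. This is an inequality of Nash's
type~\cite{nash}. Summing from $n$ to $2n-1$ gives
$I_{2n}\le Cr^2I_n/n+Cr^{-\alpha}$. We choose
$r^2=\min(L^2/4,\,2^{-1-\alpha/2}n/C)$ and iterate over powers of two, which
yields
\begin{equation}
I_n\le C(n^{-\alpha/2}+L^{-\alpha}).
\label{decay}
\end{equation}
\end{subequations}
Since $\alpha$ is arbitrary, this proves Eq.~(\ref{fast}). Thus $P(t)$ has no
power-law tail in a large system, for any bond definition~\cite{pt-note}. In
the present dynamics, a power law such as that reported for the ST2
potential~\cite{spsh90} can hold only over a limited range of times.

We next treat the ``slow'' dynamics. Divide the box into equal cubes of side
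$r$~\cite{side}. Let $u_\bj$ be the value of $u$ when the distinct molecules
$\bj=(j_1,\dots,j_m)$ take the roles of $1,\dots,m$. For cubes
$\bB=(B_1,\dots,B_m)$, write $\bj\in\bB$ if $x_{j_a}\in B_a$ for each $a$, and
let $n_\bB$ count such $\bj$. Define $Ku$ as the mean of $u_\bj$ over
$\bj\in\bB$, where $\bB$ holds the tagged molecules. The operator $K$ is an
orthogonal projection. It commutes with $1_{\rm good}$, the indicator that
these cubes are all good. With $\mathcal{N}=L^d(N-m)!/N!$,
\[
\|1_{\rm good}(u-Ku)\|^2=\mathcal{N}\sum_\bB\Big\langle\frac{1_{\rm good}}{2n_\bB}
\sum_{\bj,\bj'\in\bB}(u_\bj-u_{\bj'})^2\Big\rangle .
\]
In each term we use the conditional ensemble with $J=\bj\cup\bj'$, in which
$n_\bB$ is fixed. Removing molecules lowers $\Theta$, so $1_{\rm good}$ is at
most the indicator that the frozen molecules satisfy (i). A permutation of $J$
that preserves the cubes carries $\bj$ to $\bj'$, so $u_\bj$ and $u_{\bj'}$
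have the same conditional distribution. The mean of $(u_\bj-u_{\bj'})^2$ is
thus at most $4\,{\rm Var}\,u_\bj$. We apply Eq.~(\ref{poincare}) with the sum
extended to all molecules. The sum over $\bj'$ then cancels $n_\bB$, and
\begin{equation}
\|u\|^2\le Cr^2\cE(u)+\|1_{\rm good}Ku\|^2+\|1_{\rm bad}u\|^2 .
\label{split}
\end{equation}

Take $u=U_tg$, so that $0\le u\le1$. The last term is at most
$L^d\av{1_{\rm bad}(0)g(t)}\le Cr^{-\alpha}$, by Eqs.~(\ref{cs}) and
(\ref{bad}). Let $Z_\bB$ be the sum of $g_\bj(t)$ over those $\bj$ that lie in
$\bB$ at time 0. Its mean for a given initial state is $n_\bB Ku$. Jensen's
inequality and translation invariance give
\begin{equation}
\|1_{\rm good}Ku\|^2\le\mathcal{N}\frac{L^3}{r^3}\sum_{B_2,\dots,B_m}
\av{1_{\rm good}Z_\bB^2/n_\bB},
\label{coarse}
\end{equation}
with $\mathcal{N}L^3\to\rho^{-m}$. The total $Z=\sum_{B_2,\dots,B_m}Z_\bB$ is
at most $C\sum_jM_j(t)^{m-1}$, summed over the molecules that start in $B_1$.
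By H\"older's inequality, all moments of $Z/r^3$ are bounded. Condition (ii)
gives $n_\bB\ge r^{3m}/C$ for large $r$, so the right side of
Eq.~(\ref{coarse}) is at most $Cr^{-d}$. Hence $I_n=\|U_ng\|^2$ obeys
Eq.~(\ref{nash}) with $\alpha=d$, and
\begin{equation}
\|U_tg\|^2\le C(t^{-d/2}+L^{-d}).
\label{apriori}
\end{equation}
Since $(h,U_th)=(\Pi U_{t/2}h,U_{t/2}h)$, this proves Eq.~(\ref{upper}).

We can compare Eq.~(\ref{upper}) with the fits of ref.~\cite{sns}, where
$\tau_R$ is defined by $c(\tau_R)=e^{-1}$. Keep the density, the bond
definition, and the physical friction fixed, and let $\beta$ exceed any given
positive value. Then $\theta$, $b$, and $b'$ are of order $\beta$, and $\mu$
is of order $\sqrt\beta$. The constant in Eq.~(\ref{ruelle}) and each moment
of $W_z$ are $e^{O(\beta)}$. Every later constant so far is polynomial in such
quantities. Therefore
\begin{equation}
\limsup_{L\to\infty}\tau_R\le\tau_0\,e^{E/k_BT},
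\label{arrhenius}
\end{equation}
with $\tau_0$ and $E$ independent of $T$. Neither the mode-coupling form
$(T-T_c)^{-\gamma}$ nor the Vogel-Fulcher-Tammann form $e^{A/(T-T_0)}$ can
then hold down to its singularity. The time $\tau_R$ must eventually fall
below both, which is the direction of the deviation from the power law found
at 200~K in ref.~\cite{sns}.

To find the exact tail, we must show that the members of a motif eventually
diffuse independently. From here on we assume Eq.~(\ref{phase}). We first show
that, up to a fixed time, $v_1(t)$ is approximated in mean square, uniformly
in large $L$, by local functions of the initial states and the noises. The
method is that used to construct infinite-volume dynamics~\cite{lanford}. By
It\^o's formula and $p\cdot\Gamma(p)=0$, all moments of
$X_j=M_j(0)+\sup_t|p_j(t)|$ are bounded. Let $r_j$ be the initial distance
from $j$ to 1, and let $\ell$ be large. By symmetry, the mean number of $j$
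with $X_j>\ell+r_j/\ell^6$ equals the mean number with
$r_j<\ell^6(X_1-\ell)$, which decays faster than every power of $\ell$. If
there is no such $j$, each molecule in the ball $r_j\le\ell^6$ interacts only
with molecules that started within $\ell'=C\ell$ of it. There are at most
$C\ell^4$ of these.

Compare this motion with that of the ball alone under the same noise, keeping
only forces between molecules that started within $\ell'$, and truncating
$|p_j|$ at $\ell+1$ in the coefficients of $\mathcal{A}$. These equations have
Lipschitz constant $C\ell^4$. The true motion satisfies them for molecules at
depth greater than $\ell'$ inside the ball. The largest difference $\Delta_n$
between the two motions at depth $n\ell'$ or more thus obeys
$\Delta_0\le C\ell^4$ and $\Delta_n(t)\le C\ell^4\int_0^t\Delta_{n-1}$. At
molecule 1 the difference is at most $(C\ell^4)^{n+1}/n!$ with $n$ of order
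$\ell^5$, which tends to zero. The truncated velocity in the ball is the
required local function.

We next express the displacement as a martingale, using the method of Kipnis
and Varadhan and the parity argument of Papanicolaou and
Varadhan~\cite{kv}. Take $m=1$, let $v$ be one component of $v_1$, and put
$\chi_\lambda=(\lambda-\cL)^{-1}v$ and $D_\lambda=(v,\chi_\lambda)$. By the
local approximation, $D_\lambda$ converges as $L\to\infty$. The parts
$\chi^\pm$ that are even and odd under $\Pi$ obey
$(\lambda-\mathcal{S})\chi^+_\lambda=\mathcal{A}\chi^-_\lambda$ and
$(\lambda'-\mathcal{S})\chi^-_{\lambda'}=\mathcal{A}\chi^+_{\lambda'}+v$.
Multiplying these by $\chi^+_{\lambda'}$ and $\chi^-_\lambda$, respectively,
and adding gives
\[
\lambda(\chi^+_\lambda,\chi^+_{\lambda'})+\lambda'(\chi^-_\lambda,\chi^-_{\lambda'})
+\mu(\partial\chi_\lambda,\partial\chi_{\lambda'})=D_\lambda .
\]
An odd function has zero momentum average, so
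$D_\lambda\le\|\chi^-_\lambda\|\le\|\partial\chi_\lambda\|$. The case
$\lambda'=\lambda$ then bounds these three quantities, and
$\lambda\|\chi_\lambda\|^2$, by $1/\mu$. Consequently
\[
\lambda\|\chi_\lambda\|^2+\lambda'\|\chi_{\lambda'}\|^2
+\mu\|\partial\chi_\lambda-\partial\chi_{\lambda'}\|^2
=D_{\lambda'}-D_\lambda+O\big(\sqrt{\lambda/\lambda'}+\lambda'\big).
\]
Let $L\to\infty$, then $\lambda\to0$, then $\lambda'\to0$. The left side is
nonnegative, so $D_\lambda$ has a limit $D$, and the left side tends to zero.

It\^o's formula writes $\int_0^tv\,ds$ as
$\chi_\lambda(0)-\chi_\lambda(t)+\lambda\int_0^t\chi_\lambda\,ds$ plus the
martingale $\sqrt{2\mu}\int_0^t\partial\chi_\lambda\cdot d\mathcal{W}$, where
$\mathcal{W}$ is the noise. Choosing $\lambda=1/t$ shows that $D$ is the
self-diffusion constant. It also shows that the displacement differs from the
martingale for a fixed small $\lambda'$ by an arbitrarily small multiple of
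$\sqrt t$. Up to an error $O(\lambda')$, the first unit step of that
martingale is the change, from time 0 to time 1, in the conditional mean of
$\int_0^\infty e^{-\lambda's}v(s)\,ds$. We replace this integral by a local
approximation, and do the same for each later step. The errors of different
steps are orthogonal. For every $\epsilon$ we thus obtain bounded vector steps
$Y_j(n)$ such that, for large $t$ and $L$,
\begin{equation}
\Big\langle\Big|x_j(t)-x_j(0)-\sum_{n<t}Y_j(n)\Big|^2\Big\rangle\le\epsilon^2t .
\label{steps}
\end{equation}
Given the state at time $n$, the $Y_j(n)$ have zero mean. They are independent
for groups of molecules farther apart than some fixed $R'\ge R$. The
conditional covariance $Q_j(n)$ of $Y_j(n)$ is a local function. By
Eq.~(\ref{steps}) and cubic symmetry, $\av{Q_j}$ is within $C\epsilon$ of $2D$
times the unit matrix.

Time averages of $Q_j$ converge to $\av{Q_j}$ in mean square. To prove this,
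it suffices to show that $\|U_tf\|\to0$ for a local $f$ with $\av{f}\to0$.
Equation~(\ref{hypo}) gives $\sum_{s\ge1}\cE(U_sf)\le C$. For any $\epsilon'$
and $s_0$ there is thus an integer $s\ge s_0$, bounded independently of $L$,
with $s\,\cE(U_sf)\le\epsilon'^3$. We use Eq.~(\ref{split}) with $m=1$ and
$r=\sqrt s/\epsilon'$. Its first term is at most $C\epsilon'$ and its last at
most $Cr^{-\alpha}$. Since $f$ is bounded, the middle term is at most
$Cr^{-3}\av{|\sum_{x_j(0)\in B}f_j(s)|}$. On average, at most
$Cr^2\sqrt s=C\epsilon'r^3$ molecules are in $B$ at only one of the times $0$
and $s$. We may therefore replace $x_j(0)$ by $x_j(s)$ at a cost $C\epsilon'$,
and what remains vanishes as $s_0\to\infty$ by Eq.~(\ref{phase}). The claim
follows because $\|U_tf\|$ decreases with $t$.

Now consider all the motifs that start in a cube $B$ whose side is a fixed
multiple of $\sqrt t$. We claim that for every $\kappa\in\mathbb{R}^{3m}$, with
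convergence in the mean,
\begin{equation}
\frac{1}{|B|}\sum_{\bj:\,x_{j_1}(0)\in B}g_\bj(0)\,
e^{i\kappa\cdot[x_\bj(t)-x_\bj(0)]/\sqrt t}\to\rho^m\bar g\,e^{-D\kappa^2}.
\label{lln}
\end{equation}
We may take $t$ to be an integer. By Eqs.~(\ref{cs}) and (\ref{steps}),
replacing the displacements by sums of steps costs $C\epsilon$. Let
$\Psi_\bj(n)=\exp[i\kappa\cdot\sum_{s<n}Y_\bj(s)/\sqrt t+D\kappa^2n/t]$, and
let $A_n$ be the left side of Eq.~(\ref{lln}) with $\Psi_\bj(n)$ in place of
the exponential. Equation~(\ref{phase}) gives $A_0\to\rho^m\bar g$, so we must
show that $A_t-A_0$ is small. The conditional mean increment of $\Psi_\bj$ is
\[
\frac{\Psi_\bj(n)}{2t}\sum_a\kappa_a\cdot[2D-Q_{j_a}(n)]\kappa_a+O(t^{-3/2}),
\]
plus a term $O(1/t)$ that is present only when two members of $\bj$ are within
$R'$ at time $n$. The mean weight of such $\bj$ in $A_n$ is at most
$C(n^{-3/4}+L^{-3/2})$. This follows from the Cauchy-Schwarz inequality and
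Eq.~(\ref{upper}), applied to the ``bond'' $|x_1-x_2|\le R'$. These terms are
therefore negligible. For the displayed term, divide time into blocks of a
large fixed length. Within a block $\Psi_\bj$ changes by $O(t^{-1/2})$, and
the block mean of $Q_{j_a}$ is close to $\av{Q_1}$. By Eq.~(\ref{cs}), the
total drift of $A_n$ is at most $C\epsilon$ in the limit.

It remains to bound the fluctuating part of $A_n$. Each increment of
$\Psi_\bj$ is $O(t^{-1/2})$, and the increments for $\bj$ and $\bj'$ are
conditionally independent unless the two groups have members within $R'$. Let
$X_j$ be the total initial weight $g_\bj(0)$ of the terms in Eq.~(\ref{lln})
that contain molecule $j$. It is at most $CM_j(0)^{m-1}$, and vanishes unless
$j$ starts within $R$ of $B$. The dependent pairs have mean total weight at
most $C\av{\sum_jX_j^2M_j(n)}\le C|B|$. The variance accumulated in $t$ steps
is thus $O(1/|B|)$. Letting $\epsilon\to0$ proves Eq.~(\ref{lln}).

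Equation~(\ref{lln}) says that, on the scale $\sqrt t$, the empirical
distribution of motifs converges in probability. The starting points are
uniform with density $\rho^m\bar g$, and the $m$ displacements are independent
Gaussians of variance $2D$ per component. Let
$y=(x_2-x_1,\dots,x_m-x_1)/\sqrt t$, and let $G$ be the resulting Gaussian
distribution of $y$. For continuous $F$ of compact support, the mean of
Eq.~(\ref{lln}) and time reversal give the first of the limits
\begin{equation}
\big(U_tg,F(y)\big)\to\bar g\int GF,\qquad
t^{-d/2}\|F(y)\|^2\to\int F^2 .
\label{weak}
\end{equation}
The second follows from Eq.~(\ref{phase}) with $f=1$, by Riemann sums. If $D$
were zero, Eqs.~(\ref{apriori}) and (\ref{weak}) would give
$\bar gF(0)\le C(\int F^2)^{1/2}$ for all $F$. This is impossible, since
$\bar g>0$ by the argument used for $\|h\|$. Hence $D>0$, and a Gaussian
integral gives $\int G^2=m^{-3/2}(8\pi D)^{-d/2}$.

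We can now evaluate Eq.~(\ref{coarse}) exactly for $r=\epsilon\sqrt t$, with a
new small $\epsilon$. Regard $G$ as a translation-invariant function on
$\mathbb{R}^{3m}$, and let $z_\bB$ be the integral of $\rho^m\bar gG$ over
$\bB/\sqrt t$. Reverse time, and keep only the motifs that start in a large
multiple of $B_1$. Equation~(\ref{lln}) then gives
$\av{(z_\bB-t^{-3/2}Z_\bB)_+}\to0$ for each $\bB$. Also,
$t^{-3/2}\av{Z}\to\rho^m\bar g\epsilon^3=\sum z_\bB$, with sums over
$B_2,\dots,B_m$. Together these imply
$\sum\av{|t^{-3/2}Z_\bB-z_\bB|}\to0$. Each $n_\bB/r^{3m}$ tends to $\rho^m$ in
probability, and is bounded below on good cubes. The bounded fourth moment of
$Z/r^3$ lets us take the limit inside the average, so
\[
\limsup t^{d/2}\|1_{\rm good}KU_tg\|^2
\le\rho^{-2m}\epsilon^{-3-3m}\sum z_\bB^2\le\bar g^2\int G^2 ,
\]
where the last step is the Cauchy-Schwarz inequality. By Eqs.~(\ref{hypo}) and
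(\ref{apriori}), some integer $s$ between $(1-\epsilon)t$ and $t$ has
$\cE(U_sg)\le Ct^{-1-d/2}/\epsilon$. For this $s$ and $r=\epsilon\sqrt s$, the
first term of Eq.~(\ref{split}) is at most $C\epsilon t^{-d/2}$, and the last
is negligible. Since $\|U_tg\|\le\|U_sg\|$, letting $\epsilon\to0$ gives
$\limsup t^{d/2}\|U_tg\|^2\le\bar g^2\int G^2$. Expanding the square and using
Eq.~(\ref{weak}), we find
\begin{equation}
\limsup\,t^{d/2}\,\big\|U_tg-\bar g\,t^{-d/2}F(y)\big\|^2\le\bar g^2\int(G-F)^2 .
\label{local}
\end{equation}
We insert this in $(g,U_tg')=(\Pi U_{t/2}g,U_{t/2}g')$ and let $F\to G$. The
result is $\bar g\bar g'(t/2)^{-d/2}\int G^2$, which proves Eq.~(\ref{main}).

The reactive flux $k(t)=-dc/dt$ has an exact tail as well, at any fixed time
resolution. Let $\sigma$ be a smooth weight of unit integral and compact
support, however narrow. Then
\begin{equation}
\int\sigma(s)\,k(t+s)\,ds\simeq\frac{3n_{HB}}{2\rho\,(8\pi D)^{3/2}}\;t^{-5/2}.
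\label{flux}
\end{equation}
To justify the differentiation~\cite{sun}, let $(z-\cL)u=f$ with
${\rm Re}\,z>0$. The real part of $(u,f)$ gives
$\mu\|u^-\|^2\le\|u\|\|f\|$. Since $\Pi\cL$ is symmetric, the imaginary part
of $(\Pi u,f)$ gives
$|{\rm Im}\,z|\,(\|u^+\|^2-\|u^-\|^2)\le\|u\|\|f\|$. Together with
${\rm Re}\,z\,\|u\|\le\|f\|$, these imply
$\|(z-\cL)^{-1}\|\le C(1+1/|z|)$. With $\hat\sigma(z)=\int\sigma(s)e^{zs}ds$,
\[
\frac{d^2}{dt^2}\int\sigma(s)\,U_{t+s}\,ds
=\frac{1}{2\pi i}\int_{{\rm Re}\,z=1/t}e^{zt}z^2\hat\sigma(z)(z-\cL)^{-1}dz .
\]
Four integrations by parts give a factor $t^{-4}$ and an integrand that is
$O(|z|^{-3})$ near zero and decays rapidly at infinity. This operator thus has
norm at most $Ct^{-2}$. We use it for the middle third of the time interval,
and Eq.~(\ref{apriori}) for the other two thirds. The second derivative of the
smoothed $c(t)$ is then $O(t^{-7/2})$. The smoothed flux therefore differs
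from its mean over $[t,t+\epsilon t]$ by at most $C\epsilon t^{-5/2}$, and
Eq.~(\ref{flux}) follows from Eq.~(\ref{tail}).

We note that the bond definition enters Eqs.~(\ref{tail}) and (\ref{flux})
only through $n_{HB}$. Two definitions that count the same number of bonds
have the same tail, even if they use different distance criteria. This is an
exact form of the agreement seen in ref.~\cite{sns}. The stretched exponential
and the $t^{-1/2}$ flux reported there can describe only intermediate times in
the present model. The time for $c(t)$ to settle below a small level $c_0$ is
asymptotically $(n_{HB}/\rho c_0)^{2/3}/(8\pi D)$. Late bond relaxation thus
follows $1/D$ at every temperature, as simulations find for the main decay
even where the Stokes-Einstein relation fails~\cite{kk17}.
Equation~(\ref{main}) also gives a test that involves no dynamic parameter.
Let $c_3(t)=\av{g(0)g(t)}/\av{g}$ for two bonds that share a molecule,
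$g=h(q_1,q_2)h(q_1,q_3)$, and let $n$ be the number of partners of a molecule.
Then $\bar g=\av{n(n-1)}/\rho^2$, and
\begin{equation}
\frac{c_3(t)}{c(t)^2}\simeq\Big(\frac43\Big)^{3/2}\frac{\av{n(n-1)}}{\av{n}^2},
\end{equation}
which approaches $2/\sqrt3$ for a four-coordinated network.

The {\it fast} dynamics of an unbroken bond has no algebraic tail. The
{\it slow} dynamics of every bonded group ends in a power law fixed by its
size, its equilibrium abundance, and $D$. Our proofs require a thermostat and
smooth forces of finite range, so they do not cover purely Newtonian motion or
untruncated Coulomb forces. They concern equilibrium, which at low temperature
may be crystalline, and they do not treat a metastable branch separately. They
give no useful estimate of the time at which the tail sets in. The energy $E$
in Eq.~(\ref{arrhenius}) depends on the capped core and is not an estimate of
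the measured activation energy. Our results are compatible with a
mode-coupling description of intermediate times and temperatures, and they
determine the law that must replace it at long times.

\begin{thebibliography}{99}
\bibitem{regular} All differentiations are done at finite $N$, where the
coordinates range over a compact space. The linearized motion grows at most as
$\exp[C_N\int(1+|p|)\,dt]$, so $U_t$ preserves the smooth functions whose
derivatives grow at most exponentially in $|p|$. These functions form a core
for $\cL$, and on them the integrations by parts are valid.
Equation~(\ref{hypo}) extends by closure to all square-integrable $f$. The
resolvent identities and It\^o's formula extend in the same way to the domain
of $\cL$.
\bibitem{pt-note} If lifetimes are counted from an arbitrary instant at which
the bond is present, $P=-dS/dt$. If they are counted from the formation of the
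bond, $P=\tau_{HB}\,d^2S/dt^2$. In either case a power-law tail of $P$ would
give a power-law tail of $S$.
\bibitem{side} The actual side is $L/\lfloor L/r\rfloor$. It lies between $r$
and $2r$ and tends to $r$ as $L\to\infty$, so it affects neither the bounds
nor the limits.
\end{thebibliography}

\end{document}
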